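\documentclass[11pt]{amsart}
\usepackage{amsmath}

\newtheorem{thm}[subsection]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\ex}[1]{\mathrm{ex}(#1)}

\begin{document}

\parskip 6pt
\parindent 0pt
\baselineskip 14pt

\title{The Orrick--Solomon determinant by one reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From a 3-normalized Hadamard matrix $N$ of order $n=4k$, Orrick \&
Solomon \cite{OS} built a sign matrix of order $n+1$ with determinant
$\pm n^{n/2}(2+\ex{N}/n)$, where $\ex{N}$ is the sum of the entries of
$N$. We prove their formula, with its exact sign, in a few lines.
Negating $k$ columns and applying a reflection to four rows turns their
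matrix into a bordered copy of $N$ with a 2 in the corner. The
determinant can then be read off by clearing one row.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Overview}
How large a determinant of order $4k+1$ can one make out of a Hadamard
matrix of order $4k$, using only the entries $\pm1$? The question is
part of Hadamard's maximal determinant problem, surveyed in
\cite{BEHO}. Write $n=4k$. By a theorem of Barba \cite{Ba}, the answer
is at most $n^{n/2}\sqrt{2n+1}$. Farmakis \& Kounias \cite{FK} add a
border to a Hadamard matrix $H$ and obtain
\[
n^{n/2}\left(1+\frac{\ex{H}}{n}\right),
\]
where $\ex{H}$ is the sum of the entries of $H$. Orrick \& Solomon
\cite[Theorem 3.1]{OS} discovered that if $H$ is \emph{3-normalized},
then changing some signs before adding the border replaces the 1 in
this formula by a 2. This gave them record determinants in orders 49,
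65, 73, 77, 85, 93 and 97.

The argument in \cite{OS} is the only earlier proof of their theorem
that we know. (Orrick \cite{O2} later redescribed the construction in
order 21, referring to \cite{OS} for details.) That argument applies
the determinant formula for a rank-1 update twice and the
Sherman--Morrison inversion formula once. It then evaluates three
excesses involving inverse matrices, with the help of a proposition on
the partial row sums of a 3-normalized matrix.

The proof in \S\ref{sec:construction} needs none of these steps. We
negate $k$ columns and multiply the top four rows by $I_4-\frac12J_4$,
where $J_4$ is the all-ones matrix. This restores the original Hadamard
matrix, and the 2 appears as the corner entry of its border.

Both of our tools are old. Up to sign, $I_4-\frac12J_4$ is the matrix
behind the graph switching of Godsil \& McKay \cite{GM}. Its
counterpart for sign matrices is the switching of a closed quadruple of
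rows, due to Denniston \cite{De} and Orrick \cite{O1,O2}; Abiad \&
Peters \cite{AP} relate the two. Our last step is the usual Schur
complement evaluation of a bordered Hadamard matrix, which also yields
the formula of \cite{FK}; see \cite{BOS} for wider borders. What we add
is the observation that the switching matrix undoes the construction of
\cite{OS}, provided one allows it to produce entries other than $\pm1$.

We fix notation in \S\ref{sec:prelims}. For completeness,
\S\ref{sec:bounds} gives a condensed proof of the excess bound that
accompanies the formula in \cite{OS}, and \S\ref{sec:examples} works
out the smallest cases.

\section{Preliminaries}\label{sec:prelims}

\subsection*{Excess}
A \emph{sign matrix} has all entries $\pm1$. We write $\ex{X}$ for the
\emph{excess} of a matrix $X$, that is, the total of its entries. The
symbols $\one_m$ and $\zero_m$ stand for constant vectors of length
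$m$, taken as rows or columns according to context.

\subsection*{Hadamard matrices}
An $n\times n$ sign matrix is \emph{Hadamard} if its rows
$\h_1,\dots,\h_n$ are pairwise orthogonal. Its determinant is then
$\pm n^{n/2}$. Let $r_i=\h_i\cdot\one_n$ be the $i$th row sum. The
rows form an orthogonal basis of $\R^n$ with $\h_i\cdot\h_i=n$, so
\begin{equation}\label{eqn:expand}
\one_n=\sum_{i=1}^n\frac{r_i}{n}\,\h_i\ .
\end{equation}

\begin{definition}[3-normalization \cite{OS}]\label{def:nor}
A Hadamard matrix $N$ of order $n=4k$ is \emph{3-normalized} if it has
no negative row sum and
\begin{equation}\label{eqn:N}
N=\begin{pmatrix}
+&-&-&+\\
+&-&+&-\\
+&+&-&-\\
A&B&C&D
\end{pmatrix}.
\end{equation}
Here and below, a bare $+$ or $-$ stands for the row $\one_k$ or
$-\one_k$, and the blocks $A,B,C,D$ have size $(n-3)\times k$.
\end{definition}

In particular, $r_1=r_2=r_3=0$ and $\ex{N}=r_4+\dots+r_n$.

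\section{The construction}\label{sec:construction}

\subsection*{The matrix $\Gamma(N)$}
Orrick \& Solomon proceed as follows.

\begin{description}
\item[Step 1] Take $N$ as in Definition \ref{def:nor}.
\item[Step 2] Change the signs of columns $1,\dots,k$.
\item[Step 3] Reset the top three entries of each of these columns to
$+1$.
\item[Step 4] Attach a column of $-1$s on the left, and then a row of
$+1$s on top.
\end{description}

The outcome is the following sign matrix of order $n+1$:
\[
\Gamma(N)=\left(\begin{array}{c|cccc}
1&+&+&+&+\\ \hline
-1&+&-&-&+\\
-1&+&-&+&-\\
-1&+&+&-&-\\
-\one_{n-3}&-A&B&C&D
\end{array}\right).
\]

\begin{thm}[Orrick \& Solomon]\label{thm:main}
For every 3-normalized Hadamard matrix $N$ of order $n=4k$,
\[
\det\Gamma(N)=(-1)^{k+1}(\det N)\left(2+\frac{\ex{N}}{n}\right)
=\pm n^{n/2}\left(2+\frac{\ex{N}}{n}\right).
\]
\end{thm}

\begin{proof}
Negate the $k$ columns of $\Gamma(N)$ that pass through $-A$, to get
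the matrix on the left below. Half the sum of its top four rows is
$(-1,\,-2\cdot\one_k,\,\zero_{3k})$. Subtract this vector from each of
those four rows, to get the matrix $M$ on the right:
\[
\left(\begin{array}{c|cccc}
1&-&+&+&+\\ \hline
-1&-&-&-&+\\
-1&-&-&+&-\\
-1&-&+&-&-\\
-\one_{n-3}&A&B&C&D
\end{array}\right)
\longrightarrow
\left(\begin{array}{c|cccc}
2&+&+&+&+\\ \hline
0&+&-&-&+\\
0&+&-&+&-\\
0&+&+&-&-\\
-\one_{n-3}&A&B&C&D
\end{array}\right).
\]
The subtraction multiplies the top four rows on the left by the
reflection $I_4-\frac12J_4$, whose eigenvalues are $-1,1,1,1$. Hence
$\det\Gamma(N)=(-1)^{k+1}\det M$.

The lower right block of $M$ is $N$. For $i=4,\dots,n$, subtract
$r_i/n$ times the row $(-1,\h_i)$ from the top row $(2,\one_n)$. By
(\ref{eqn:expand}), and because $r_1=r_2=r_3=0$, the top row becomes
$(2+\ex{N}/n,\ \zero_n)$. Therefore $\det M=(2+\ex{N}/n)\det N$.
\end{proof}

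\begin{remark}\label{rem:sign}
In the arXiv version of \cite{OS}, the factor $(-1)^{k+1}$ is present
in the last display of the proof but missing from the first equality
of the statement. It is needed when $k$ is even. The omission does not
affect $|\det\Gamma(N)|$, or any of the records.
\end{remark}

\section{Upper bounds}\label{sec:bounds}

Theorem \ref{thm:main} makes it desirable to have $\ex{N}$ large, and
\cite[Theorem 4.2]{OS} says how large it can be. The quadratic
inequality used below is the one that Orrick \& Solomon adapted from
Kounias \& Farmakis \cite{KF}. We merely complete the square and leave
the parameter free, so that no small orders need separate treatment.

\begin{thm}[Orrick \& Solomon]\label{thm:bound}
Let $N$ be a 3-normalized Hadamard matrix of order $n=4k$, and let
$\rho$ be a positive integer with $\rho\equiv n+4\pmod 8$. Then
\[
\ex{N}\le\frac{\rho(n-3)}{2}+\frac{(n-4)(n-12)}{2\rho}\ ,
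\]
with equality exactly when $r_i\in\{\rho-4,\rho+4\}$ for all $i\ge4$.
\end{thm}

\begin{proof}
By (\ref{eqn:N}), we have
$\one_n+\h_1+\h_2+\h_3=4\,(\one_k,\zero_{3k})$. For $i\ge4$, taking
the inner product with $\h_i$ shows that $r_i$ is 4 times a sum of $k$
signs. So $r_i\equiv n\pmod8$, and hence $|r_i-\rho|\ge4$. Taking the
inner product of (\ref{eqn:expand}) with $\one_n$ gives
$\sum r_i^2=n^2$. Thus
\[
16(n-3)\le\sum_{i=4}^n(r_i-\rho)^2
=n^2-2\rho\,\ex{N}+(n-3)\rho^2\ ,
\]
with equality exactly when $|r_i-\rho|=4$ for all $i\ge4$. Now solve
for $\ex{N}$, using $n^2-16(n-3)=(n-4)(n-12)$.
\end{proof}

To recover the statement in \cite{OS}, set $t=n/(8\sqrt{n-3})$ and
take
\[
\rho=\begin{cases}
8\lceil t\rceil-4&\text{if }n\equiv0\pmod8,\\
8\max\{1,\lceil t-\frac12\rceil\}&\text{if }n\equiv4\pmod8.
\end{cases}
\]

\section{Examples}\label{sec:examples}

We have seen that $r_4,\dots,r_n$ are non-negative, are congruent to
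$n$ modulo 8, and have squares adding up to $n^2$. For $n\le12$ these
conditions determine them up to order, and Theorem \ref{thm:main}
gives the following values.
\[
\begin{array}{c|c|c|c|c}
n&r_4,\dots,r_n&\ex{N}&\det\Gamma(N)/\det N&|\det\Gamma(N)|\\ \hline
4&4&4&3&3\cdot4^2\\
8&8,0,0,0,0&8&-3&3\cdot8^4\\
12&4,\dots,4&36&5&5\cdot12^6
\end{array}
\]
The first and last determinants meet Barba's bound, in agreement with
Table 1 of \cite{OS}. The middle line is the first in which the sign
discussed in Remark \ref{rem:sign} matters.

\begin{thebibliography}{BEHO}

\bibitem[AP]{AP}
A. Abiad and L. Peters, \emph{Switching graphs and Hadamard matrices},
arXiv:2410.10638.

\bibitem[Ba]{Ba}
G. Barba, \emph{Intorno al teorema di Hadamard sui determinanti a
valore massimo}, Giorn. Mat. Battaglini \textbf{71} (1933), 70--86.

\bibitem[BOS]{BOS}
R. P. Brent, J. H. Osborn and W. D. Smith, \emph{Lower bounds on
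maximal determinants of binary matrices via the probabilistic method},
arXiv:1402.6817.

\bibitem[BEHO]{BEHO}
P. Browne, R. Egan, F. Hegarty and P. \'O Cath\'ain, \emph{A survey of
the Hadamard maximal determinant problem}, Electron. J. Combin.
\textbf{28} (2021), no.~4, P4.41.

\bibitem[De]{De}
R. H. F. Denniston, \emph{Enumeration of symmetric designs
$(25,9,3)$}, Ann. Discrete Math. \textbf{15} (1982), 111--127.

\bibitem[FK]{FK}
N. Farmakis and S. Kounias, \emph{The excess of Hadamard matrices and
optimal designs}, Discrete Math. \textbf{67} (1987), 165--176.

\bibitem[GM]{GM}
C. D. Godsil and B. D. McKay, \emph{Constructing cospectral graphs},
Aequationes Math. \textbf{25} (1982), 257--268.

\bibitem[KF]{KF}
S. Kounias and N. Farmakis, \emph{On the excess of Hadamard matrices},
Discrete Math. \textbf{68} (1988), 59--69.

\bibitem[O1]{O1}
W. P. Orrick, \emph{Switching operations for Hadamard matrices}, SIAM
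J. Discrete Math. \textbf{22} (2008), 31--50; arXiv:math/0507515.

\bibitem[O2]{O2}
W. P. Orrick, \emph{On the enumeration of some D-optimal designs},
arXiv:math/0511141.

\bibitem[OS]{OS}
W. P. Orrick and B. Solomon, \emph{Large-determinant sign matrices of
order $4k+1$}, Discrete Math. \textbf{307} (2007), 226--236;
arXiv:math/0311292. Theorem numbers and comparisons above refer to the
arXiv version.

\end{thebibliography}

\end{document}
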